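\documentclass[abstract=true]{scrartcl}

\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\g}{g}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\s}{s}

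\title{On $\Delta$-modular integer matrices with a fixed number of rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An integer matrix of full row rank is $\Delta$-modular if the largest absolute value of its maximal minors is~$\Delta$.
Kriepke and Schymura proved that, for two rows and large~$\Delta$, the maximal number of pairwise non-parallel columns of such a matrix is $\Delta$ plus a periodic function.
We extend this to any number~$r$ of rows: for large~$\Delta$, the maximum is $(r-1)\Delta$ plus a periodic function whose values are of order~$r^2$.
For three rows we determine this function exactly.
We also show that the maximal number of pairwise distinct columns is $r^2+r+1+2r(\Delta-1)$ for all $\Delta\geq(4r^3)^r$.
This value was conjectured by Lee, Paat, Stallknecht and Xu, and it is known to be exceeded for some small~$\Delta$.
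\end{abstract}

\section{Introduction}

The size of the subdeterminants of a constraint matrix is a natural measure of how far an integer linear program is from being a linear program.
For a matrix $A\in\Z^{r\times n}$ of rank~$r$, let $\Delta(A)$ be the largest absolute value of an $r\times r$ minor.
The matrix is \emph{$\Delta$-modular} if $\Delta(A)=\Delta$, and \emph{$\Delta$-submodular} if $\Delta(A)\leq\Delta$.
Integer programs with $\Delta(A)\leq2$ are solvable in polynomial time~\cite{AWZ}, and the hope of extending this to every fixed~$\Delta$ has led to a close study of the structure of such matrices.

One of the first things to ask is how many columns they can have.
This is the \emph{column number problem}.
Call $A$ \emph{simple} if its columns are non-zero and pairwise non-parallel, and \emph{generic} if none of its $r\times r$ minors vanishes.
In the notation of~\cite{KS}, the counting functions are
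\begin{align*}
\g(\Delta,r)&=\max\{n : A\in\Z^{r\times n}\text{ is $\Delta$-modular and generic}\}\,,\\
\s(\Delta,r)&=\max\{n : A\in\Z^{r\times n}\text{ is $\Delta$-modular and simple}\}\,,\\
\h(\Delta,r)&=\max\{n : A\in\Z^{r\times n}\text{ is $\Delta$-modular with distinct columns}\}\,.
\end{align*}
For fixed~$\Delta$, a good deal is known.
The case $\Delta=1$ is Heller's theorem~\cite{Heller}.
The case $\Delta=2$ was solved by Lee, Paat, Stallknecht \& Xu~\cite{LPSX} and, for simple matrices of large rank, by Oxley \& Walsh~\cite{OW}.
For large~$r$, the case $\Delta=3$ is due to Paat, Walsh \& Xu~\cite{PWX}, and one has $\s(\Delta,r)\leq\binom{r+1}{2}+80\Delta^7r$ by~\cite{PSWX}.

For fixed~$r$ and growing~$\Delta$, exact results have been confined to two rows.
Lee et al.~\cite{LPSX} showed that $\h(\Delta,2)=4\Delta+3$.
The function $\g(\Delta,2)=\s(\Delta,2)$ is harder.
Aougab \& Gaster~\cite{AG}, working with curves on the torus, bounded it by $\Delta+\cO(\sqrt\Delta\log\Delta)$.
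The main theorem of Kriepke \& Schymura~\cite{KS} states that
\begin{equation}\label{eq:two-rows}
\s(\Delta,2)=\begin{cases}
\Delta+4&\text{if }\Delta\equiv2\bmod6,\\
\Delta+3&\text{if }\Delta\equiv1,3,5\bmod6,\\
\Delta+2&\text{if }\Delta\equiv0,4\bmod6,
\end{cases}
\end{equation}
for $385\leq\Delta\leq1550$ and for $\Delta\geq10^8$.
Balla, Filakovsk\'y, Kielak, Kr\'al' \& Schlomberg~\cite{BFKKS} found this formula independently for large~$\Delta$, and they went on to settle all remaining values.
In particular, \eqref{eq:two-rows} holds for all $\Delta\geq385$.

What remains is to go beyond two rows.
Since $\g(\Delta,r)$ is sublinear in~$\Delta$ for $r\geq3$ (see~\cite{KKS}), an analog of~\eqref{eq:two-rows} can only be expected for $\s(\Delta,r)$ and $\h(\Delta,r)$.
Here, even the coefficient of~$\Delta$ has been unknown for every $r\geq3$.
A construction of Lee et al.~\cite{LPSX} and the recent upper bounds of Kroeker \& Lund~\cite{KL} give
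\begin{alignat*}{2}
(r-1)\Delta+\tbinom r2+1&\leq\s(\Delta,r)&&\leq\tbinom r2(p-1)+r\,,\\
2r\Delta+r^2-r+1&\leq\h(\Delta,r)&&\leq(r^2+r)(2\Delta-1)+1\,,
\end{alignat*}
where $p$ is the least prime greater than~$\Delta$.
The sharper estimate $\h(\Delta,r)\leq(r^2+r)\Delta+1$ is due to Averkov \& Schymura~\cite{AS} for $r=3$, and to Pribytkova, Gribanov, Taletskii \& Moiseev~\cite{PGTM} for large~$r$.

\medskip
Our main result extends the theorem of Kriepke \& Schymura to every number of rows.

\begin{theorem}\label{thm:simple}
For every $r\geq2$, there is a periodic function $p_r\colon\Z\to\Z$ such that
\[
\s(\Delta,r)=(r-1)\Delta+p_r(\Delta)
\]
for all sufficiently large~$\Delta$.
Moreover, $\binom r2+1\leq p_r(\Delta)\leq12\binom r2+1$.
\end{theorem}

\noindent For three rows we find the periodic function. As in~\eqref{eq:two-rows}, its period is six.

\begin{theorem}\label{thm:three}
For all sufficiently large~$\Delta$, we have $\s(\Delta,3)=\tilde\s(\Delta)$, where
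\[
\tilde\s(\Delta)=\begin{cases}
2\Delta+7&\text{if }\Delta\equiv0,3\bmod6,\\
2\Delta+6&\text{if }\Delta\equiv1,2,5\bmod6,\\
2\Delta+5&\text{if }\Delta\equiv4\bmod6.
\end{cases}
\]
\end{theorem}

\noindent If parallel columns are allowed, we obtain a closed formula for every~$r$.

\begin{theorem}\label{thm:distinct}
For every $r\geq2$ and every $\Delta\geq(4r^3)^r$, we have
\[
\h(\Delta,r)=r^2+r+1+2r(\Delta-1)\,.
\]
\end{theorem}

The proofs do not use a computer.
We project the columns along a short lattice vector to a set $V\subseteq\Z^{r-1}$, and we bound their number by $z(V)\Delta+o(\Delta)$, where $z(V)$ is the value of a linear program.
For $r=2$ this is the reduction of~\cite{KS}, and a similar one is used in~\cite{BFKKS}.
The main new step is the inequality $z(V)\leq r-1$.
To prove it, we attach to~$V$ a periodic hyperplane arrangement in~$\R^{r-1}$.
The bound on the minors forces every cell to contain a point far from all of its walls, and we compute the volume of the cell by cutting it into pyramids with that apex.
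A refinement of this argument shows that $z(V)$ is bounded away from $r-1$, unless $V$ belongs to a finite list.
This list generalizes the matrices of types $1$, $2$ and $3$ in~\cite{KS}.

\medskip
The theorems bear on several open problems.
In~\cite[Question~1.2]{KS} it is asked whether, for fixed $r\geq3$, the functions $\s(\Delta,r)$ and $\h(\Delta,r)$ are eventually quasi-polynomial, and whether they are eventually non-decreasing.
We obtain the first property for both functions and all~$r$.
We obtain the second for $\h(\Delta,r)$ and all~$r$, and for $\s(\Delta,3)$.

Lee et al.~\cite{LPSX} conjectured the formula in Theorem~\ref{thm:distinct} for all $\Delta$ and~$r$.
Averkov \& Schymura~\cite{AS} found counterexamples with $\Delta\in\{4,8,16\}$.
Theorem~\ref{thm:distinct} shows that, in each rank, the conjecture fails for at most finitely many~$\Delta$.

Finally, let $\cM_\Delta$ be the class of matroids represented over~$\R$ by a $\Delta$-submodular matrix.
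Its largest simple members of rank~$r$ have $\max_{\Delta'\leq\Delta}\s(\Delta',r)$ elements.
Since $\tilde\s$ is non-decreasing, we get the following.

\begin{corollary}
Let $r\geq2$ and let $\Delta$ be sufficiently large in terms of~$r$.
Every simple rank~$r$ matroid in $\cM_\Delta$ has at most $(r-1)\Delta+12\binom r2+1$ elements.
For $r=3$, the maximal number of elements is $\tilde\s(\Delta)$.
\end{corollary}

Section~\ref{sect:arrangements} contains the volume estimates for periodic arrangements.
In Section~\ref{sect:reduction} we set up the linear programs, and in Section~\ref{sect:small-type} we work out the finite list for three rows.
Section~\ref{sect:large-type} deals with the sets~$V$ outside the finite list, in every dimension.
The three theorems are proved in Section~\ref{sect:proofs}, and Section~\ref{sect:limitations} describes what the method leaves open.

\section{Auxiliary estimates on periodic hyperplane arrangements}\label{sect:arrangements}

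For a compact set $X\subseteq\R^d$, let $\Delta(X)$ be the maximum of $\abs{\det(x_1,\ldots,x_d)}$ over $x_1,\ldots,x_d\in X$.
By multilinearity, $\Delta(X)=\Delta(\conv(X\cup-X))$.
We call $X$ \emph{symmetric} if $X=-X$.
For $v\in\Z^d\setminus\{\zero\}$, let $\gamma(v)$ be the greatest common divisor of its coordinates, and put
\[
\delta(v)=\frac{\varphi(\gamma(v))}{\gamma(v)}\,,
\]
where $\varphi$ is Euler's totient function.
The vector $v$ is \emph{primitive} if $\gamma(v)=1$.

Throughout this section, $W\subseteq\Z^d\setminus\{\zero\}$ is a finite symmetric set that spans~$\R^d$.
A \emph{circuit} of~$W$ is a non-zero vector $c\in\Z^W$ with coprime entries that satisfies $\sum_vc_vv=\zero$ and has inclusion-minimal support.
A function $\rho\colon W\to\R_{\geq0}$ with $\rho(-v)=\rho(v)$ is \emph{admissible} if
\[
\sum_{v\in W}\abs{c_v}\rho(v)\leq1\quad\text{for every circuit $c$ of $W$}.
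\]
We fix an admissible function~$\rho$.

Let $\cF$ be the set of affine functions $f(x)=v^\intercal x+n$ with $v\in W$, $n\in\Z$ and $\gcd(\gamma(v),n)=1$.
We write $v_f=v$ and $\rho_f=\rho(v)$.
Two functions $f,f'\in\cF$ are proportional only if $f'=\pm f$.
The hyperplanes $\{f=0\}$ form a locally finite $\Z^d$-periodic arrangement.
Since $W$ spans~$\R^d$, it divides the space into $d$-dimensional polytopes, which we call \emph{cells}.
For a cell~$C$, let $\cF(C)$ be the set of all $f\in\cF$ that are non-negative on~$C$.
We call $f\in\cF(C)$ a \emph{wall} of~$C$ if $C^f=C\cap\{f=0\}$ is a facet of~$C$.

The group $\Z^d$ acts by translation on the cells and on~$\cF$.
It acts freely on the cells, so the volumes of a set of representatives add up to~$1$.
The functions with $v_f=v$ form $\varphi(\gamma(v))$ orbits.
Thus, if $\cF_0\subseteq\cF$ is a set of representatives, then
\begin{equation}\label{eq:orbits}
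\sum_{f\in\cF_0}\frac{\rho_f}{\gamma(v_f)}=\sum_{v\in W}\delta(v)\rho(v)\,.
\end{equation}
The stabilizer of~$f$ is the lattice $\Lambda_f=\Z^d\cap v_f^\perp$, whose determinant is $\|v_f\|/\gamma(v_f)$.
As $C$ runs through the cells with wall~$f$, the facets $C^f$ tile the hyperplane $\{f=0\}$.

The first lemma is an integer version of the argument by which Minty~\cite{Minty} obtains colorings of graphs from orientations.

\begin{lemma}\label{lem:deep-point}
Let $f$ be a wall of a cell~$C$.
There is a point $x\in C$ with $f(x)=\rho_f$ and $f'(x)\geq\rho_{f'}$ for all $f'\in\cF(C)$.
\end{lemma}

\begin{proof}
For $v\in W$, let $f_v(x)=v^\intercal x+n_v$ be the member of $\cF(C)$ with linear part~$v$ and least constant term.
Then $f=f_u$ for $u=v_f$, and it suffices to solve the finite system
\[
f_u(x)=\rho(u)\,,\qquad f_v(x)\geq\rho(v)\quad\text{for }v\in W\setminus\{u\}\,.
\]
If there is no solution, Farkas' lemma gives a vector $c\in\R^W$ with $c_v\geq0$ for $v\neq u$ such that
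\[
\sum_vc_vv=\zero\qquad\text{and}\qquad\sum_vc_vn_v<\sum_vc_v\rho(v)\,.
\]
Every linear dependence is a positive combination of circuits whose signs conform to it, so we may assume that $c$ is a circuit.
The function $\sum_vc_vf_v$ is constant and equal to the integer $N=\sum_vc_vn_v$.
At a point in the relative interior of~$C^f$, the function $f_u$ vanishes and all other $f_v$ are positive.
The support of~$c$ has an element different from~$u$, so $N>0$.
Hence $N\geq1\geq\sum_v\abs{c_v}\rho(v)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:volume}
Every admissible function satisfies $\sum_{v\in W}\delta(v)\rho(v)\leq d$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:deep-point}, every cell~$C$ contains a point $x_C$ with $f(x_C)\geq\rho_f$ for all $f\in\cF(C)$.
We choose these points periodically.
Cutting $C$ into pyramids with apex~$x_C$ gives
\begin{equation}\label{eq:pyramids}
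d\vol_d(C)=\sum_{f\text{ wall of }C}\vol_{d-1}(C^f)\frac{f(x_C)}{\|v_f\|}
\geq\sum_{f\text{ wall of }C}\vol_{d-1}(C^f)\frac{\rho_f}{\|v_f\|}\,.
\end{equation}
We sum over the cells modulo~$\Z^d$.
The left-hand sides add up to~$d$.
On the right, the terms that belong to the orbit of $f\in\cF_0$ correspond to the facets in $\{f=0\}$ modulo~$\Lambda_f$, and these have total volume $\|v_f\|/\gamma(v_f)$.
The claim follows from~\eqref{eq:orbits}.
\end{proof}

\begin{remark}
If $W$ consists of the signed edge vectors of a connected graph and $\rho$ is constant, Proposition~\ref{prop:volume} is the theorem of Erd\H{o}s \& Gallai~\cite{EG} on graphs without long cycles.
A weighted version for graphs is due to Bondy \& Fan~\cite{BF}.
\end{remark}

To study the cases of equality and near equality, we thicken the hyperplanes gradually.
For $0<t<1$, let
\[
\Omega_t=\{x\in\R^d:\abs{f(x)}\geq t\rho_f\text{ for all }f\in\cF\}\,.
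\]
Let $q_f(t)$ be the proportion of the hyperplane $\{f=t\rho_f\}$ that lies in~$\Omega_t$, measured on a fundamental domain of~$\Lambda_f$.

\begin{lemma}\label{lem:densities}\
\begin{enumerate}[label=(\roman*)]
\item We have $q_f(t)\geq(1-t)^{d-1}$ for all $f\in\cF$ and $0<t<1$.
\item If $\sum_{v\in W}\delta(v)\rho(v)=d$, then equality holds in~(i) for all $f$ and~$t$.
\item We have $\displaystyle\sum_{f\in\cF_0}\frac{\rho_f}{\gamma(v_f)}\int_0^1q_f(t)\,dt\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For every cell~$C$ with wall~$f$, take a point $x$ as in Lemma~\ref{lem:deep-point}, in a $\Lambda_f$-periodic way.
The set $(1-t)C^f+tx$ lies in $\Omega_t\cap\{f=t\rho_f\}$, and its volume is $(1-t)^{d-1}$ times that of~$C^f$.
All functions in $\cF(C)\setminus\{f\}$ are positive on its relative interior.
Therefore the sets obtained from different cells do not overlap.

(ii) Equality holds in~\eqref{eq:pyramids} for every cell~$C$, so $f'(x_C)=\rho_{f'}$ for every wall $f'$ of~$C$.
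Let $x\in\Omega_t$ with $f(x)=t\rho_f$, and choose a cell $C\ni x$ with $f\in\cF(C)$.
All walls of~$C$ are non-negative at $y=(x-tx_C)/(1-t)$, so $y\in C$.
Moreover, $f(x_C)\geq\rho_f$ gives $f(y)\leq0$, so $y\in C^f$.
Thus $\Omega_t\cap\{f=t\rho_f\}$ is covered by the sets $(1-t)C^f+tx_C$.
Those for which $f$ is not a wall of~$C$ have $(d-1)$-volume zero, and we obtain $q_f(t)\leq(1-t)^{d-1}$.

(iii) For $f\in\cF$ with $\rho_f>0$, let $Q_f=\bigcup_{0<t<1}(\Omega_t\cap\{f=t\rho_f\})$.
By Fubini's theorem, the volume of $Q_f$ modulo $\Lambda_f$ is the term of the sum that belongs to~$f$.
A point $x\in Q_f\cap Q_{f'}$ satisfies $f(x)/\rho_f=f'(x)/\rho_{f'}$, and for $f\neq f'$ this equation defines a null set.
So the sets $Q_f$ form a $\Z^d$-periodic packing, and its density is at most~$1$.
\end{proof}

We also need a rough bound that is valid for all parameters.
Bounds of this order are known~\cite{KL,PGTM}; we include a proof to keep the paper self-contained.
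Sorting the vectors by~$\gamma(v)$, here and in the proof of Theorem~\ref{thm:distinct}, is as in the transfer lemma of~\cite{KL}.

\begin{lemma}\label{lem:rough}
Let $X\subseteq\Z^d$ be finite and symmetric, with $D=\Delta(X)\geq1$.
Then $X$ contains at most $d(d+1)D$ primitive vectors, and $\abs X\leq2(d+1)^2D$.
\end{lemma}

\begin{proof}
By Cramer's rule, a circuit of $X\setminus\{\zero\}$ has at most $d+1$ non-zero entries, each of absolute value at most~$D$.
So the constant function $1/((d+1)D)$ is admissible, and Proposition~\ref{prop:volume} gives the first claim.

Every non-zero $v\in X$ has $\gamma(v)\leq D$.
For $2\leq k\leq D$, suppose that the primitive vectors $v/k$ with $v\in X$ and $\gamma(v)=k$ span a subspace~$U$ of dimension~$j$.
If $j\leq1$, there are at most two of them.
If $j\geq2$, their determinants with respect to the lattice $U\cap\Z^d$ are at most $D/k^j$, as one sees by adding $d-j$ vectors of~$X$ that span a complement of~$U$.
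By the first claim, there are then at most $j(j+1)D/k^j\leq6D/k^2$ of them.
In total,
\[
\abs X\leq1+d(d+1)D+2(D-1)+6D\sum_{k\geq2}k^{-2}\leq(d^2+d+6)D\leq2(d+1)^2D\,.\qedhere
\]
\end{proof}

\section{A reduction to a family of linear programs}\label{sect:reduction}

From now on $r=d+1\geq2$, and we write $\R^r=\R^d\times\R$.

\begin{definition}
A \emph{base} is a finite symmetric set $V\subseteq\Z^d$ that spans~$\R^d$ and satisfies $V=\conv(V)\cap\Z^d$.
We write $V^*=V\setminus\{\zero\}$.
The \emph{type} of~$V$ is the maximum of $\abs{\xi^\intercal w}$, where $w\in V$ and $\xi\in\Z^d$ is primitive and orthogonal to $d-1$ linearly independent vectors of~$V$.
Two bases are \emph{equivalent} if an element of $\mathrm{GL}_d(\Z)$ maps one to the other.
\end{definition}

In a base of type~$m$, every $v\in V^*$ has $\gamma(v)\leq m$, because $v$ is part of a basis of~$\R^d$ contained in~$V$.
For $d=1$, the only base of type~$m$ is $\{-m,\ldots,m\}$, and it corresponds to the matrices of type~$m$ in~\cite{KS}.

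Let $K\subseteq\R^d\times\R$ be compact, convex and symmetric, and let $V(K)$ be the set of lattice points in its projection to~$\R^d$.
We only consider sets~$K$ for which $V(K)$ spans~$\R^d$, so that it is a base.
For $v\in V(K)$, we write $\{y\in\R:(v,y)\in K\}=[a_v,b_v]$, and we put
\[
\rho_K(v)=\frac{b_v-a_v}{2}\qquad\text{and}\qquad\mu(K)=\sum_{v\in V(K)^*}\delta(v)\rho_K(v)\,.
\]
Note that $a_v=-b_{-v}$.
Finally, $P(K)$ denotes half the number of primitive vectors in~$K$.

\begin{lemma}\label{lem:reduction}
We have $\s(\Delta,r)=\max P(K)$ and $\h(\Delta,r)=\max\abs{K\cap\Z^r}$, where $K$ ranges over the symmetric lattice polytopes in~$\R^r$ with $\Delta(K)=\Delta$.
Both maxima are attained by polytopes with
\begin{equation}\label{eq:reduced}
\Delta(V(K))\leq r\Delta^{1-1/r}\,.
\end{equation}
\end{lemma}

\begin{proof}
If $A$ is $\Delta$-modular, then $K=\conv(A\cup-A)$ has $\Delta(K)=\Delta$.
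It contains the columns of~$A$ and the primitive vectors parallel to them.
Conversely, given~$K$, the set $K\cap\Z^r$ is $\Delta$-modular.
To get a simple matrix with $P(K)$ columns, choose an outermost lattice point of~$K$ on every line spanned by a primitive vector in~$K$.
This matrix is $\Delta$-modular, since it contains all vertices of~$K$ up to sign.

The polytope~$K$ contains a cross-polytope of volume $2^r\Delta/r!$.
By Minkowski's convex body theorem, $\lambda K$ contains a primitive vector for $\lambda=r\Delta^{-1/r}$.
After a unimodular transformation, this vector is~$e_r$.
Taking determinants of $e_r/\lambda\in K$ with $d$ points of~$K$ above~$V(K)$ gives $\Delta(V(K))/\lambda\leq\Delta$.
\end{proof}

\begin{example}[Lee et al.~\cite{LPSX}]\label{ex:lee}
Let $K$ be the convex hull of all differences of the points $\zero,e_1,\ldots,e_d,\Delta e_r$.
It arises from the case $\Delta=1$, which is totally unimodular, by stretching the last coordinate.
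Hence $\Delta(K)=\Delta$.
The polytope contains the points $\pm je_r$, $\pm(e_i-je_r)$ and $\pm(e_i-e_{i'})$, for $0\leq j\leq\Delta$ and $i,i'\leq d$.
Counting them gives
\[
\s(\Delta,r)\geq d\Delta+\tbinom r2+1\qquad\text{and}\qquad\h(\Delta,r)\geq2r\Delta+d^2+d+1\,.
\]
\end{example}

To a base~$V$ we associate the following linear program in the variables $\rho(v)$, $v\in V^*$:
\begin{equation}\label{lp}
\begin{aligned}
\sum_{v\in V^*}\delta(v)\rho(v)&\to\max\\
\sum_{i=0}^d\abs{\det(v_0,\ldots,v_{i-1},v_{i+1},\ldots,v_d)}\rho(v_i)&\leq1&&\text{for }v_0,\ldots,v_d\in V^*,\\
\rho(v)=\rho(-v)&\geq0&&\text{for }v\in V^*.
\end{aligned}
\end{equation}
The vectors $v_i$ need not be distinct.
Taking $v_0=v_1$ shows that $\rho\leq1/2$, so the optimal value $z(V)$ exists.
It depends only on the equivalence class of~$V$.
For $V=\{-m,\ldots,m\}$, the substitution $x_k=2\rho(k)/k$ turns~\eqref{lp} into the linear program of~\cite{KS}.

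\begin{proposition}\label{prop:lp}\
\begin{enumerate}[label=(\roman*)]
\item If $\Delta(K)\leq\Delta$ and $\Delta>0$, then $\rho_K/\Delta$ is feasible for~\eqref{lp} with $V=V(K)$. In particular, $\mu(K)\leq z(V(K))\,\Delta$.
\item Every feasible solution of~\eqref{lp} is admissible on~$V^*$. In particular, $z(V)\leq d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Expand the determinant of $(v_0,y_0),\ldots,(v_d,y_d)$ along the last row.
As each $y_i$ ranges over $[a_{v_i},b_{v_i}]$, the determinant ranges over a subinterval of $[-\Delta,\Delta]$.
Half the length of this subinterval is the left-hand side of the constraint, evaluated at~$\rho_K$.

(ii) Let $c$ be a circuit with support $\{v_0,\ldots,v_j\}$.
Extend $v_1,\ldots,v_j$ to a basis $v_1,\ldots,v_d\in V$ of~$\R^d$.
The signed maximal minors of $(v_0,\ldots,v_d)$ form a non-zero integral dependence among these vectors, and hence a non-zero integer multiple of~$c$.
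The constraint for $v_0,\ldots,v_d$ therefore implies $\sum_v\abs{c_v}\rho(v)\leq1$.
Now apply Proposition~\ref{prop:volume}.
\end{proof}

Next we compare $P(K)$ with~$\mu(K)$.

\begin{proposition}\label{prop:count}
Let $V=V(K)$ and $D=\Delta(V)$.
\begin{enumerate}[label=(\roman*)]
\item We have $P(K)\leq\mu(K)+\cO(D^{1+1/r})$, where the implied constant depends only on~$r$.
\item If $V$ has type at most three, then $P(K)\leq\mu(K)+6d(d+1)+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) There is at most one pair of primitive vectors above~$\zero$.
The primitive vectors above $v\in V^*$ correspond to the integers in $[a_v,b_v]$ that are coprime to~$\gamma(v)$.
By inclusion-exclusion, their number exceeds $2\delta(v)\rho_K(v)$ by at most the number of divisors of~$\gamma(v)$.
As $\gamma(v)\leq D$, this error is $\cO(D^{1/r})$ by the divisor bound~\cite[Thm.~315]{HW}.
Moreover, $\abs V=\cO(D)$ by Lemma~\ref{lem:rough}.

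(ii) An interval of length~$\ell$ contains at most $\ell+1$ integers, at most $\frac12\ell+1$ odd integers, and at most $\frac23\ell+\frac43$ integers not divisible by three.
Hence
\begin{equation}\label{eq:count-small}
P(K)\leq1+\mu(K)+\tfrac12\abs{V^*}+\tfrac16\abs{\{v\in V^*:\gamma(v)=3\}}\leq1+\mu(K)+\sum_{v\in V^*}\delta(v)\,.
\end{equation}
Let $c$ be a circuit of~$V^*$ with support~$S$, and let $u,w\in S$ be distinct.
Extend $S\setminus\{w\}$ to a basis $B\subseteq V$ of~$\R^d$, and let $\xi$ be primitive and orthogonal to $B\setminus\{u\}$.
Then $c_u\xi^\intercal u=-c_w\xi^\intercal w\neq0$ and $\abs{\xi^\intercal w}\leq3$, so $c_u$ divides~$6c_w$.
This holds for every~$w$, and the entries of~$c$ are coprime.
Therefore $c_u$ divides~$6$.
It follows that the constant function $1/(6(d+1))$ is admissible, and Proposition~\ref{prop:volume} gives $\sum_{v\in V^*}\delta(v)\leq6d(d+1)$.
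\end{proof}

\begin{lemma}\label{lem:finite}
Up to equivalence, there are only finitely many bases $V\subseteq\Z^d$ with $\gamma(v)\leq3$ for all $v\in V^*$.
In particular, there are only finitely many of type at most three.
\end{lemma}

\begin{proof}
The set $\conv(V)$ contains no non-zero point of~$4\Z^d$.
Minkowski's theorem gives $2^d\Delta(V)/d!\leq\vol(\conv(V))<8^d$, so $\Delta(V)$ is bounded.
Let $B$ be a matrix with columns in~$V$ and $\abs{\det B}=\Delta(V)$.
We may assume that $B$ is in Hermite normal form, which leaves finitely many choices.
By Cramer's rule, $V\subseteq B[-1,1]^d$.
\end{proof}

\subsection{The maximal size of matrices with three rows and small type}\label{sect:small-type}

In this subsection $d=2$, and we write $w_i=(i,1)$.
The \emph{coefficients} of a triple $(v_1,v_2,v_3)$ of vectors in~$\Z^2$ are
\[
c_1=\abs{\det(v_2,v_3)}\,,\qquad c_2=\abs{\det(v_1,v_3)}\,,\qquad c_3=\abs{\det(v_1,v_2)}\,.
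\]
There are signs $\varepsilon_i\in\{\pm1\}$ such that, for all $y_1,y_2,y_3\in\R$,
\begin{equation}\label{eq:triple}
\det\big((v_1,y_1),(v_2,y_2),(v_3,y_3)\big)=\sum_{i=1}^3\varepsilon_ic_iy_i\qquad\text{and}\qquad\sum_{i=1}^3\varepsilon_ic_iv_i=\zero\,.
\end{equation}
For $k,k'\geq1$ and $i\leq j\leq l$, the triples $(ke_1,k'e_1,w_i)$, $(w_i,w_j,ke_1)$ and $(w_i,w_j,w_l)$ have the coefficients
\begin{equation}\label{eq:coefficients}
(k',k,0)\,,\qquad(k,k,j-i)\qquad\text{and}\qquad(l-j,l-i,j-i)\,,
\end{equation}
respectively.
We need the following bases:
\begin{align*}
V_{m,j}&=\{\zero,\pm e_1,\ldots,\pm me_1,\pm w_0,\ldots,\pm w_j\}&&\text{for }1\leq m\leq3,\ 0\leq j\leq3,\\
R_m&=\{\zero,\pm e_1,\ldots,\pm me_1,\pm e_2,\pm2e_2,\pm e_1\pm e_2\}&&\text{for }m=2,3,\\
G&=V_{1,3}\cup\{\pm(3,2)\}\,.
\end{align*}
The set $G^*$ is the root system of type~$G_2$.
Its \emph{short} vectors are $\pm(1,0)$, $\pm(1,1)$, $\pm(2,1)$.
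Its \emph{long} vectors are the elements of $T=\{(0,1),(3,1),(-3,-2)\}$ and their negatives.
In absolute value, the determinant of two non-parallel vectors is~$1$ if both are short, $3$ if both are long, and $1$ or~$2$ otherwise.
Each vector has determinant~$\pm2$ with exactly one pair~$\pm v$.
As $(l,l')$ runs through the six ordered pairs of distinct elements of~$T$, the vector $v_{l,l'}=-(l+2l')/3$ runs through the six short vectors, and the triple $(l,l',v_{l,l'})$ has the coefficients $(1,2,3)$.

\subsubsection{Three families of matrices}

\begin{proposition}\label{prop:lower-three}
For all sufficiently large~$\Delta$, we have $\s(\Delta,3)\geq\tilde\s(\Delta)$.
\end{proposition}

\begin{proof}
In each case, we assign intervals $I(v)$ to some non-zero vectors $v\in\Z^2$, no two of which are opposite.
The columns of the matrix are $e_3$ and all primitive vectors $(v,y)$ with $y\in I(v)$.
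Such a matrix is simple.
The minors involving~$e_3$ will be at most~$3$ in absolute value, and the others are given by~\eqref{eq:triple}.

\emph{Case 1: $\Delta\equiv4\bmod6$.}
Let $I(e_1)=I(e_2)=[-\Delta/2,\Delta/2]$ and $I(e_1+e_2)=I(e_1-e_2)=\{0\}$.
There are $2\Delta+5$ columns.
In any triple, the coefficients at the entries equal to $e_1$ or~$e_2$ add up to at most~$2$, with equality for $(e_1,e_1,e_2)$.
So the matrix is $\Delta$-modular.

\emph{Case 2: $\Delta\equiv0,2\bmod3$.}
Let $b=\floor{\Delta/10}$ and $a=\Delta/3-b$.
Put $\theta=0$ if $\Delta\equiv0\bmod3$, and $\theta=1/3$ otherwise.
For one vector~$v$ from each opposite pair in~$G^*$, let $I(v)$ be the interval with midpoint $\theta e_1^\intercal v$ whose radius is $a$ if $v$ is short and $b$ if $v$ is long.
The midpoints depend linearly on~$v$, so they cancel in~\eqref{eq:triple}.
By the description of~$G$ above, all minors are bounded by
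\[
\max\{3a,\ 4a,\ 3a+b,\ 4b,\ 3a+3b,\ 9b\}\,,
\]
which equals $3a+3b=\Delta$ for large~$\Delta$.
This bound is attained by the lattice points $(1,1,\theta+a)$, $(3,1,3\theta-b)$ and $(0,1,-b)$.
Each interval of radius~$b$ contains $2b+1$ integers.
Each interval of radius~$a$ has an integral endpoint, so it contains $2a+1$ integers if $\theta=0$, and $2a+\frac23$ integers if $\theta=1/3$.
This gives $2\Delta+7$ and $2\Delta+6$ columns, respectively.

\emph{Case 3: $\Delta=6k+1$.}
Let $n=\floor{3k/2}$ and
\begin{align*}
I(e_1)&=[-2k,k+1]\,,&I(w_0)&=[0,n]\,,&I(w_2)&=[n+1-3k,k+1]\,,\\
I(2e_1)&=[1-2k,1]\,,&I(w_1)&=[-k,n+1]\,,&I(w_3)&=[n+2-3k,1]\,.
\end{align*}
There are $12k+8=2\Delta+6$ columns.
Up to errors of order $\cO(1)$, the midpoint of $I(v)$ is $(-\frac k2,\frac{3k}4)\,v$, and the radii at $e_1,2e_1,w_0,w_1,w_2,w_3$ are $\Delta$ times $\frac14,\frac16,\frac18,\frac5{24},\frac5{24},\frac18$.
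By~\eqref{eq:coefficients}, all minors are at most $\frac56\Delta+\cO(1)$ in absolute value, except for those of seven triples.
For these, we substitute the endpoints into~\eqref{eq:triple}:
\[
\begin{array}{l|l|l}
\text{triple}&\text{minor, up to sign}&\text{largest absolute value}\\\hline
(w_0,w_3,e_1)&y_1-y_2+3y_3&6k+1\\
(w_0,w_3,2e_1)&2y_1-2y_2+3y_3&6k-1\\
(w_1,w_2,2e_1)&2y_1-2y_2+y_3&6k+1\\
(w_0,w_2,2e_1),\ (w_1,w_3,2e_1)&2y_1-2y_2+2y_3&6k\\
(w_0,w_1,w_3)&2y_1-3y_2+y_3&3k+2n+1\\
(w_0,w_2,w_3)&y_1-3y_2+2y_3&9k-2n-1
\end{array}
\]
Since $2n\in\{3k-1,3k\}$, the matrix is $\Delta$-modular for large~$k$.
\end{proof}

\subsubsection{Bases of type at most three}

\begin{lemma}\label{lem:classification}
Every base $V\subseteq\Z^2$ of type at most three is equivalent to one of the bases $V_{m,j}$, $R_2$, $R_3$ and~$G$.
\end{lemma}

\begin{proof}
The assumption says that $\abs{\det(v,w)}\leq3$ for all $v,w\in V$ with $v$ primitive.
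If $e_1\in V\subseteq\Z\times\{-1,0,1\}$, then the points of~$V$ with second coordinate~$1$ are at most four consecutive points, and a shear maps $V$ to some~$V_{m,j}$.
We call this the strip case.
Let $m=\max_{v\in V^*}\gamma(v)\leq3$.

Suppose that $m\geq2$, and choose coordinates with $me_1\in V$.
Then all primitive vectors of~$V$ lie in $\Z\times\{-1,0,1\}$.
Outside the strip case, $V$ thus contains some~$2w_i$, and after a shear we have $2e_2\in V$.
Now all primitive vectors of~$V$ lie in $\{-1,0,1\}^2$, and $R_m\subseteq V$ by convexity.
If $(\pm2,2)\in V$, then convexity gives $(\pm1,2)\in V$.
If $3e_2\in V$, then $m=3$ and $(1,2)\in V$.
Both are impossible, so $V=R_m$.

Suppose that $m=1$, and let $v,w\in V$ attain $D=\Delta(V)\leq3$.
If $D=1$, we may take $v=e_1$ and $w=e_2$, which is the strip case.
Otherwise, since $v$ and~$w$ are primitive, one of the vectors $(v\pm w)/D$ is integral.
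So we may assume that $v=(D,1)$ and $w=(0,1)$.
The midpoint of $v$ and~$-w$ is $(D/2,0)$, so $e_1\in V$.
Every $(x,y)\in V$ satisfies $\abs x\leq D$ and $\abs{x-Dy}\leq D$, and the only solutions with $\abs y\geq2$ are $\pm(D,2)$.
Outside the strip case, $(D,2)$ belongs to~$V$ and is therefore primitive.
Then $D=3$ and $V=G$.
\end{proof}

The next proof writes the quantity to be bounded as a combination of minors, and then examines their slacks modulo small numbers.
This is also how types two and three are treated in~\cite{KS}.

\begin{proposition}\label{prop:upper-three}
Let $\Delta\geq30$, and let $K\subseteq\R^3$ be a symmetric lattice polytope with $0<\Delta(K)\leq\Delta$.
If $V(K)$ has type at most three, then $P(K)\leq\tilde\s(\Delta)$.
\end{proposition}

\begin{proof}
We replace $K$ by the convex hull of its primitive vectors, which preserves $P(K)$ and the assumptions.
We may also assume that $V=V(K)$ is one of the bases in Lemma~\ref{lem:classification}.
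Let $N=\frac12\abs{V^*}\leq7$.
By~\eqref{eq:count-small} and Proposition~\ref{prop:lp},
\begin{equation}\label{eq:count-three}
P(K)\leq\mu(K)+N+\tfrac43\qquad\text{and}\qquad\mu(K)\leq2\Delta\,.
\end{equation}
For $N\leq4$ this gives $P(K)\leq2\Delta+5$.
Nine bases remain.

\emph{Case 1: $V\in\{V_{1,3},V_{3,1},V_{3,2},V_{3,3},R_3\}$.}
Write $x_k=\rho_K(ke_1)$ and $y_i=\rho_K(w_i)$.
For the first four bases, in this order, $\mu(K)$ equals
\begin{gather*}
\tfrac23(y_0+y_3+3x_1)+\tfrac49(2y_0+3y_1+y_3)+\tfrac49(y_0+3y_2+2y_3)+\tfrac16(4y_1)+\tfrac16(4y_2)\,,\\
\tfrac23(3x_1+x_3)+\tfrac13(3x_2+2x_3)+\tfrac23(3y_0+3y_1)\,,\\
\tfrac23(3x_1+x_3)+\tfrac12(2y_0+2y_2+2x_2)+\tfrac13(3y_0+3y_2+2x_3)+\tfrac13(6y_1)\,,\\
\tfrac23(y_0+y_3+3x_1)+\tfrac13(2y_0+2y_3+3x_2)+\tfrac29(3y_0+3y_3+3x_3)+\tfrac23(3y_1+3y_2+x_3)\,.
\end{gather*}
By Proposition~\ref{prop:lp}~(i) and~\eqref{eq:coefficients}, each bracket is at most~$\Delta$.
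Hence $\mu(K)\leq\frac{17}9\Delta$.
For $V=R_3$, note that $(\zero,\rho_K(v))$ is the midpoint of $(v,b_v)$ and $(-v,-a_v)$, so it lies in~$K$.
As $\Delta(R_3)=6$, we get $\rho_K(v)\leq\Delta/6$.
Together with $\sum_{v\in R_3^*}\delta(v)=\frac{34}3$, this gives $\mu(K)\leq\frac{17}9\Delta$ again.
Since $\Delta\geq30$, inequality~\eqref{eq:count-three} yields $P(K)\leq2\Delta+5$.

\smallskip
The other four bases have $\gamma(v)\leq2$ for all $v\in V^*$.
Let $\beta(v)$ be the largest integer that is at most~$b_v$ and coprime to~$\gamma(v)$, and let $L(v)=\beta(v)+\beta(-v)$.
There are exactly $\delta(v)L(v)+1$ primitive vectors of~$K$ above~$v$, also when this number is zero.
Therefore
\[
P(K)\leq M+N+1\,,\qquad\text{where}\quad M=\tfrac12\sum_{v\in V^*}\delta(v)L(v)\in\Z\,.
\]
With the signs from~\eqref{eq:triple}, we call the integers $\sum_ic_i\beta(\varepsilon_iv_i)$ and $\sum_ic_i\beta(-\varepsilon_iv_i)$ the two \emph{values} of a triple in~$V^*$.
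Both are at most~$\Delta$.
The \emph{slack} of a value is its distance from~$\Delta$, and the two slacks add up to
\[
E(v_1,v_2,v_3)=2\Delta-\sum_{i=1}^3c_iL(v_i)\geq0\,.
\]
Let $\kappa\in\{0,1,2\}$ be the residue of $2\Delta$ modulo~$3$.
We use two observations.
\begin{enumerate}[label=(\alph*)]
\item The values of $(w_i,w_j,2e_1)$ have the parity of $j-i$, because $\beta(\pm2e_1)$ is odd.
\item If the sum of two values is divisible by~$3$, then their slacks add up to at least~$\kappa$.
\end{enumerate}

\emph{Case 2: $V=V_{2,2}$, with $N=5$.}
From~\eqref{eq:coefficients} we get
\begin{align*}
8\Delta-4M&=2E(w_0,w_2,e_1)+E(w_0,w_1,2e_1)+E(w_1,w_2,2e_1)\\
&=2E(w_0,w_2,e_1)+E(w_0,w_2,2e_1)+E(w_1,w_1,2e_1)\,.
\end{align*}
If $M\geq2\Delta$, then all terms vanish.
By~(a), the first line would make $\Delta$ odd and the second line would make it even.
So $M\leq2\Delta-1$ and $P(K)\leq2\Delta+5$.

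\emph{Case 3: $V=R_2$, with $N=6$.}
The points $2e_1$ and $2e_2$ are vertices of $\conv(V)$.
So there are vertices of~$K$ above them, and these are primitive.
Thus $L(2e_1),L(2e_2)\geq0$.
The triples $(e_1,2e_1,2e_2)$ and $(e_2,2e_2,2e_1)$ have the coefficients $(4,2,0)$, so their four values are congruent to~$2$ modulo~$4$.
The triples $(e_1\pm e_2,2e_1,2e_2)$ have the coefficients $(4,2,2)$, so their four values are divisible by~$4$.
Two values of different kinds differ by at least~$2$.
Summing all eight slacks gives
\[
8\leq8\Delta-4M-4L(2e_1)-4L(2e_2)\leq8\Delta-4M\,.
\]
So $M\leq2\Delta-2$ and $P(K)\leq2\Delta+5$.

\emph{Case 4: $V=G$, with $N=6$.}
The sum of $E(l,l',v_{l,l'})$ over the six ordered pairs from~$T$ is $12\Delta-6M$.
For either choice of the sign, the value $\beta(\pm l)+2\beta(\pm l')+3\beta(\pm v_{l,l'})$ and the corresponding value for $(l',l)$ add up to a multiple of~$3$.
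By~(b), we have $12\Delta-6M\geq6\kappa$.
So $P(K)\leq2\Delta+7-\kappa\leq\tilde\s(\Delta)$.

\emph{Case 5: $V=V_{2,3}$, with $N=6$.}
Let
\begin{align*}
E_1&=E(w_0,w_3,e_1)\,,&E_2&=E(w_0,w_3,2e_1)\,,\\
E_3&=E(w_1,w_2,2e_1)\,,&E_4&=E(w_0,w_1,w_3)+E(w_0,w_2,w_3)\,.
\end{align*}
From~\eqref{eq:coefficients} we get
\begin{align*}
24\Delta-12M&=4E_1+E_2+3E_3+2E_4\,,\\
E_2+E_3&=E(w_0,w_2,2e_1)+E(w_1,w_3,2e_1)\,.
\end{align*}
By~(a), the terms in the second identity cannot all vanish.
So $M\leq2\Delta-1$ and $P(K)\leq2\Delta+6$.
This suffices unless $\Delta\equiv4\bmod6$.
In that case, (a) gives $E_3\geq2$.
Moreover, the dependences $2w_0-3w_1+w_3=\zero$ and $w_0-3w_2+2w_3=\zero$ show that corresponding values of the two triples in~$E_4$ add up to multiples of~$3$.
By~(b), we have $E_4\geq2\kappa=4$.
Hence $24\Delta-12M\geq14$, which gives $M\leq2\Delta-2$ and $P(K)\leq2\Delta+5$.
\end{proof}

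\section{An upper bound on the value of the linear program for large type}\label{sect:large-type}

We return to arbitrary~$d$.
This section is devoted to the following uniform improvement of the bound $z(V)\leq d$.

\begin{proposition}\label{prop:gap}
For every $d\geq1$, there is an $\eta_d>0$ such that $z(V)\leq d-\eta_d$ for every base $V\subseteq\Z^d$ of type at least four.
\end{proposition}

The case $d=1$ is known.
Kriepke \& Schymura~\cite{KS} prove it with $\eta_1=0.001$, using a computer.
We give a short proof without an explicit constant.
Its first half follows the idea of the dual solution used by Balla et al.~\cite{BFKKS} to show that the value is less than~$1$.

\begin{lemma}\label{lem:farey}
Proposition~\ref{prop:gap} holds for $d=1$.
\end{lemma}

\begin{proof}
Let $\rho$ be optimal for $V=\{-m,\ldots,m\}$, where $m\geq4$.
The constraints say that
\[
\sigma(k,l)=\frac1{kl}-\frac{\rho(k)}k-\frac{\rho(l)}l\geq0\qquad\text{for }1\leq k,l\leq m\,.
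\]
Let $F$ be the set of coprime pairs $(k,l)$ with $1\leq k,l\leq m<k+l$.
These pairs correspond bijectively, via denominators, to the pairs of consecutive Farey fractions of order~$m$ in $[0,1]$, and the distance between the two fractions is $1/(kl)$ (cf.~\cite[Ch.~III]{HW}).
Each $k$ occurs $\varphi(k)$ times in either position.
Hence $\sum_{(k,l)\in F}\sigma(k,l)=1-z(V)$.

For $k<k'$ and $l<l'$, we have
\[
\sigma(k,l)+\sigma(k',l')\geq\sigma(k,l)+\sigma(k',l')-\sigma(k,l')-\sigma(k',l)=\Big(\frac1k-\frac1{k'}\Big)\Big(\frac1l-\frac1{l'}\Big)\,.
\]
The pairs $(m-2,m-1)$ and $(m-1,m)$ belong to~$F$, so $z(V)<1$ for every $m\geq4$.

Coprime pairs have density~$6/\pi^2$.
So, for large~$m$, each of the squares $(\frac m2,\frac{2m}3]^2$ and $(\frac{5m}6,m]^2$ contains at least $m^2/100$ elements of~$F$.
Matching elements of the first square with elements of the second, we obtain
\[
1-z(V)\geq\frac{m^2}{100}\Big(\frac3{2m}-\frac6{5m}\Big)^2=\frac9{10^4}
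\]
for all but finitely many~$m$.
\end{proof}

The induction on~$d$ works by contraction.
Let $d\geq2$ and $v\in V^*$.
Choose lattice coordinates such that $v=\gamma(v)e_1$, and write $x=(x_1,x')\in\R\times\R^{d-1}$.
We define
\[
V/v=\{x':x\in\conv(V)\}\cap\Z^{d-1}\,.
\]
This is a base in~$\Z^{d-1}$, and it is well-defined up to equivalence.

\begin{lemma}\label{lem:contraction}
Let $d\geq2$ and let $\rho$ be feasible for~\eqref{lp}.
In the notation of Section~\ref{sect:arrangements} with $W=V^*$, we have
\[
q_f(t)\geq1-t\,z(V/v_f)\qquad\text{for all }f\in\cF\text{ and }0<t<1\,.
\]
\end{lemma}

\begin{proof}
We may assume that $f(x)=\gamma x_1+n$, where $\gamma=\gamma(v_f)$.
Let
\[
K=\conv\{(w,\pm\rho(w)):w\in V^*\}\,.
\]
The constraints in~\eqref{lp} say that $\Delta(K)\leq1$.
Let $K'$ be the image of~$K$ under the map $\Pi(x_1,x',y)=(x',\gamma y-\rho_fx_1)$.
Then $V(K')=V/v_f$.
The map $(x_1,x',y)\mapsto(x_1/\gamma,\Pi(x_1,x',y))$ has determinant~$1$ and sends the point $(v_f,\rho_f)\in K$ to the first unit vector.
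It follows that $\Delta(K')\leq1$, and so $\mu(K')\leq z(V/v_f)$ by Proposition~\ref{prop:lp}~(i).

Consider a point $x\notin\Omega_t$ with $\gamma x_1+n=t\rho_f$.
There is a function $f'(x)=w^\intercal x+k$ in~$\cF$ with $\abs{f'(x)}<t\rho(w)$.
In particular, $f'\neq\pm f$ and $(w,f'(x)/t)\in K$.
Write $w=(w_1,w')$ and $j=\gamma k-nw_1$.
Applying~$\Pi$ and substituting $\gamma x_1=t\rho_f-n$, we find that
\begin{equation}\label{eq:blocked}
\Big(w',\ \frac{\gamma\,w'^\intercal x'+j}{t}\Big)\in K'\,.
\end{equation}
We claim that $w'\neq\zero$.
Otherwise $j\neq0$, because $f'$ is not proportional to~$f$.
Then $K'$ contains the point $(\zero,j/t)$ with $\abs{j/t}>1$.
Together with $d-1$ points of~$K'$ above linearly independent lattice vectors, this point contradicts $\Delta(K')\leq1$.

Since $K'$ is convex and contains the origin, \eqref{eq:blocked} remains true when we divide $(w',j)$ by the greatest common divisor of its coordinates.
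So~\eqref{eq:blocked} holds for some $w'\in V(K')^*$ and some integer~$j$ coprime to~$\gamma(w')$.

Now let $x'$ be uniformly distributed in $[0,1)^{d-1}$, and fix~$w'$.
The number $\gamma\,w'^\intercal x'$ is uniformly distributed modulo~$\gamma(w')$.
For each of the $\varphi(\gamma(w'))$ residue classes of~$j$, condition~\eqref{eq:blocked} confines it to an interval of length $2t\rho_{K'}(w')$ modulo~$\gamma(w')$.
So the probability that~\eqref{eq:blocked} holds for some such~$j$ is at most $2t\,\delta(w')\rho_{K'}(w')$.
The vectors $w'$ and $-w'$ define the same event.
Summing over these pairs gives $1-q_f(t)\leq t\mu(K')\leq t\,z(V/v_f)$.
\end{proof}

\begin{lemma}\label{lem:equality}
If a base $V\subseteq\Z^d$ satisfies $z(V)=d$, then it has type at most three.
\end{lemma}

\begin{proof}
For $d=1$ this follows from Lemma~\ref{lem:farey}.
Let $d\geq2$, and take an optimal solution of~\eqref{lp}.
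Lemmas~\ref{lem:densities}~(ii) and~\ref{lem:contraction} give $(1-t)^{d-1}\geq1-t\,z(V/v)$ for all $v\in V^*$ and $0<t<1$.
Letting $t\to0$, we see that $z(V/v)\geq d-1$, and hence $z(V/v)=d-1$.
By induction, $V/v$ has type at most three.

Let $\xi$ be primitive and orthogonal to the linearly independent vectors $v_1,\ldots,v_{d-1}\in V$.
In the coordinates that define $V/v_1$, we have $\xi=(0,\xi')$.
The vector $\xi'$ is primitive and orthogonal to the linearly independent vectors $v_2',\ldots,v_{d-1}'\in V/v_1$.
So $\abs{\xi^\intercal w}=\abs{\xi'^\intercal w'}\leq3$ for all $w\in V$.
\end{proof}

\begin{lemma}\label{lem:multiples}
For every $d\geq1$, there is an $\alpha_d>0$ such that $z(V)\leq d-\alpha_d$ for every base $V\subseteq\Z^d$ that contains a vector~$u\neq\zero$ with $\gamma(u)\geq4$.
\end{lemma}

\begin{proof}
For $d=1$ this is Lemma~\ref{lem:farey}.
Let $d\geq2$ and put
\[
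\varepsilon=\int_0^1\max\big\{(1-t)^{d-1},\ 1-(d-1-\alpha_{d-1})t\big\}\,dt-\frac1d\,.
\]
The second function in the maximum is the larger one for small $t>0$, so $\varepsilon>0$.

Let $\rho$ be optimal for~\eqref{lp}.
By Lemma~\ref{lem:densities}~(i), we have $\int_0^1q_f\geq1/d$ for all $f\in\cF$.
If $v_f$ is not parallel to~$u$, then the image of~$u$ in $V/v_f$ is non-zero and divisible by~$\gamma(u)$.
For such~$f$, the induction hypothesis and Lemma~\ref{lem:contraction} improve the bound to $\int_0^1q_f\geq1/d+\varepsilon$.

The restriction of~$\rho$ to the line~$\R u$ is admissible.
By Proposition~\ref{prop:volume} in dimension one, the vectors on this line contribute at most~$1$ to the objective value~$z(V)$.
Now Lemma~\ref{lem:densities}~(iii) and~\eqref{eq:orbits} give
\[
1\geq\frac{z(V)}d+\varepsilon\,(z(V)-1)\,,\qquad\text{that is,}\qquad z(V)\leq d\cdot\frac{1+\varepsilon}{1+d\varepsilon}\,.
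\]
The right-hand side is less than~$d$ and depends only on~$d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
By Lemma~\ref{lem:finite}, only finitely many equivalence classes of bases are not covered by Lemma~\ref{lem:multiples}.
Those of type at least four among them have $z(V)<d$, by Proposition~\ref{prop:lp}~(ii) and Lemma~\ref{lem:equality}.
\end{proof}

\section{Proofs of the main theorems}\label{sect:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Lemma~\ref{lem:reduction}, there is a symmetric lattice polytope~$K$ with $\Delta(K)=\Delta$ and $P(K)=\s(\Delta,r)$ that satisfies~\eqref{eq:reduced}.
Let $V=V(K)$.
Example~\ref{ex:lee} and Propositions~\ref{prop:count}~(i) and~\ref{prop:lp}~(i) give
\[
d\Delta\leq P(K)\leq z(V)\Delta+\cO\big(\Delta^{1-1/r^2}\big)\,.
\]
For large~$\Delta$ this forces $z(V)>d-\eta_d$.
By Proposition~\ref{prop:gap}, the base~$V$ then has type at most three.
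Propositions~\ref{prop:count}~(ii) and~\ref{prop:lp}, together with Example~\ref{ex:lee}, now yield
\begin{equation}\label{eq:sandwich}
\tbinom r2+1\leq\s(\Delta,r)-d\Delta\leq12\tbinom r2+1\,.
\end{equation}

It remains to prove periodicity.
For this we use Presburger arithmetic, a standard source of quasi-polynomial behavior (see~\cite{Woods}).
By Lemma~\ref{lem:finite}, there is a finite set $U\subseteq\Z^d$ that contains an equivalent copy of every base of type at most three.
Consider the sets
\[
X=\{(v,j)\in\Z^r:v\in B,\ a_v\leq j\leq b_v\}\,,
\]
where $B\subseteq U$ is symmetric and $a_v\leq b_v$ are integers with $a_v=-b_{-v}$.
For $c\in\Z$, let $S_c$ be the set of positive integers~$\Delta$ for which some such~$X$ has $\Delta(X)=\Delta$ and contains at least $2(d\Delta+c)$ primitive vectors.
For large~$\Delta$, we have
\[
\Delta\in S_c\quad\Longleftrightarrow\quad\s(\Delta,r)\geq d\Delta+c\,.
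\]
Indeed, one direction is Lemma~\ref{lem:reduction} applied to $\conv(X)$.
For the other, take $X=K\cap\Z^r$, with $K$ as above and coordinates chosen such that $V\subseteq U$.

There are finitely many choices of~$B$.
For each of them, $\Delta(X)$ is the maximum of finitely many integral linear forms in the variables $a_v$ and~$b_v$.
The number of primitive vectors of~$X$ above $v\neq\zero$ is a rational affine function of $(a_v,b_v)$ on each residue class modulo~$\gamma(v)$.
Above~$\zero$, it is $2$ if $\zero\in B$ and $b_\zero\geq1$, and $0$ otherwise.
Thus $S_c$ is defined by a first-order formula over $(\Z,+,\leq)$.
By the theorem of Ginsburg \& Spanier~\cite{GS}, every set of positive integers defined in this way is the union of a finite set and finitely many arithmetic progressions.
By~\eqref{eq:sandwich}, only finitely many~$c$ are relevant.
Hence $\s(\Delta,r)-d\Delta$ agrees with a periodic function for large~$\Delta$.
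\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The previous proof shows that, for large~$\Delta$, the value $\s(\Delta,3)$ is attained by a polytope whose base has type at most three.
The claim follows from Propositions~\ref{prop:lower-three} and~\ref{prop:upper-three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
The claimed value equals $2r\Delta+d^2+d+1$, so the lower bound is Example~\ref{ex:lee}.
For the upper bound, let $K$ be a symmetric lattice polytope with $\Delta(K)=\Delta$ that satisfies~\eqref{eq:reduced}.
Write $V=V(K)$, $D=\Delta(V)$ and $\rho=\rho_K$.
Since $(\zero,\rho(\zero))\in K$, we have $\rho(\zero)\leq\Delta/D$.
Therefore
\begin{equation}\label{eq:all-points}
\abs{K\cap\Z^r}\leq\sum_{v\in V}(2\rho(v)+1)\leq\abs V+\frac{2\Delta}D+2\sum_{v\in V^*}\rho(v)\,.
\end{equation}
For $1\leq k\leq D$, let
\[
V_k=\{v\in\Z^d:kv\in V\}\qquad\text{and}\qquad\mu_k=\frac1k\sum_{v\in V_k\setminus\{\zero\}}\delta(v)\rho(kv)\,.
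\]
If $w\in V^*$ and $\gamma=\gamma(w)$, then $\gamma\leq D$, and the coefficient of $\rho(w)$ in $\sum_k\mu_k$ is $\frac1\gamma\sum_{k\mid\gamma}\varphi(\gamma/k)=1$.
So $\sum_{v\in V^*}\rho(v)=\sum_{k=1}^D\mu_k$.

We have $\mu_1=\mu(K)\leq d\Delta$.
Let $k\geq2$, and suppose that $V_k$ spans a subspace~$H$ of dimension $j\geq1$.
Then $V_k$ is a base in the lattice $H\cap\Z^d$.
Fix $d-j$ vectors of~$V$ that span a complement of~$H$.
For non-zero $v_0,\ldots,v_j\in V_k$, consider the constraint of~\eqref{lp} given by $kv_0,\ldots,kv_j$ and the fixed vectors.
The coefficient of $\rho(kv_i)$ in it is at least $k^j$ times the absolute determinant of the other~$v_l$ with respect to $H\cap\Z^d$.
Hence $v\mapsto k^j\rho(kv)/\Delta$ is feasible for the linear program of~$V_k$.
Proposition~\ref{prop:lp}~(ii) gives
\[
\mu_k\leq\frac{j\Delta}{k^{j+1}}\leq\frac\Delta{k^2}\,.
\]
If $V_k=\{\zero\}$, then $\mu_k=0$.
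Inserting these bounds into~\eqref{eq:all-points}, we obtain
\[
\abs{K\cap\Z^r}\leq\abs V+2\Delta\Big(d+\frac1D+\sum_{k=2}^D\frac1{k^2}\Big)\,.
\]

If $D=1$, all vectors in~$V^*$ are primitive, and Lemma~\ref{lem:rough} gives Heller's bound $\abs V\leq d^2+d+1$.
Thus $\abs{K\cap\Z^r}\leq2r\Delta+d^2+d+1$, as required.

If $D\geq2$, then
\[
\frac1D+\sum_{k=2}^D\frac1{k^2}\leq\frac1D+\frac14+\sum_{k=3}^D\frac1{k(k-1)}=\frac34\,.
\]
Lemma~\ref{lem:rough}, inequality~\eqref{eq:reduced} and the assumption $\Delta\geq(4r^3)^r$ give $\abs V\leq2r^3\Delta^{1-1/r}\leq\Delta/2$.
Thus $\abs{K\cap\Z^r}\leq2r\Delta$ in this case.
\end{proof}

\section{Limitations of the approach and open problems}\label{sect:limitations}

We have not made the thresholds in Theorems~\ref{thm:simple} and~\ref{thm:three} explicit.
They depend on the constants~$\eta_d$, and for the finitely many bases not covered by Lemma~\ref{lem:multiples} we only show that $z(V)<d$.
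Solving these linear programs, and starting the induction from the value $\eta_1=0.001$ of~\cite{KS}, would give explicit thresholds.
Some threshold is needed in Theorem~\ref{thm:three}, since $\s(1,3)=6$ and $\s(2,3)=9$ by~\cite{Heller,LPSX}.
The examples in~\cite{AS} show the same for Theorem~\ref{thm:distinct}.
There, the size of the bound $(4r^3)^r$ comes from Minkowski's theorem in Lemma~\ref{lem:reduction}, and we do not know whether the threshold has to grow with~$r$ at all.

For $r\geq4$, the proof of Theorem~\ref{thm:simple} reduces the determination of~$p_r$ to a finite problem about the bases of type at most three in~$\Z^{r-1}$.
We have solved this problem only for $r=3$.
In particular, we do not know whether $p_r$ always has period six.
Our bounds also allow $p_r$ to drop by more than $r-1$ from one argument to the next.
So the question from~\cite{KS} whether $\s(\Delta,r)$ is eventually non-decreasing remains open for $r\geq4$.

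\end{document}
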